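\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\true}{{\rm tr}}
\newcommand{\rootn}{\sqrt{n}}
\newcommand{\E}{{\rm E}}
\newcommand{\Dir}{{\rm Dir}}

\begin{document}

\title{A COUNTING PROOF OF THE BERNSTEIN--VON MISES THEOREM
FOR DIRICHLET QUANTILE PROCESSES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note concerns the theorem of Hjort and Petrone that, under a
Dirichlet process prior, the posterior quantile process almost surely
has the same Gaussian limit as the sample quantile process. We prove it
by counting the data points between two quantiles. One binomial
inequality gives a linear approximation to $H^{-1}$, simultaneously for
all distribution functions $H$ that fit the data. The three parts of the
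theorem follow on taking $H$ to be the true distribution, the posterior
mean, and a posterior draw. No functional delta method, strong
approximation or limit theorem for the posterior distribution function
is used.

\medskip\noindent{\bf Keywords:}
Bahadur representation; Bayesian bootstrap; Bernstein--von Mises
theorem; Dirichlet process; Quantile process.
\end{abstract}

\section{Introduction and summary}

Let $X_1,\ldots,X_n$ be a sample from a distribution with quantile
function $Q_\true$ and quantile density $q_\true=Q_\true'$. Suppose the
unknown distribution function $F$ is given a Dirichlet process prior,
and write $\widetilde F_n$ for its posterior mean and $Q=F^{-1}$ for its
quantile function. The main limit theorem of Hjort and Petrone (2007,
Section~7.2) says that, for almost all data sequences,
$$\rootn(Q-\widetilde F_n^{-1})\mid{\rm data}\ \to_d\ q_\true W^0,$$
with $W^0$ a Brownian bridge. It also says that the sample quantile
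process has this limit, and that $\widetilde F_n^{-1}$ is asymptotically
equivalent to the sample quantile function.

Their proof first establishes a functional limit theorem for the
posterior of $F$, with tightness obtained from a mixed fourth moment of
the Dirichlet distribution. It then passes to inverses by almost sure
extensions, indicated but not written out, of two theorems of Doss and
Gill (1992). Some extension is needed because $\rootn$ times the error
of the empirical distribution function is unbounded along almost every
data sequence. The proof given here needs neither stage. Its starting
point is that the values $F(X_1),\ldots,F(X_n)$ form a uniform sample
when $F$ is the truth, and very nearly do so, apart from their order,
when the data are fixed and $F$ is drawn from the posterior.

Section~2 fixes notation and makes this observation precise. In
Section~3 we convert the number of data points below a quantile into the
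position of that quantile. The theorem is stated and proved in
Section~4. Section~5 compares the argument with other proofs and notes
some by-products. The only functional limit theorem we use is Donsker's,
for i.i.d.~uniform variables. To show that no difficulty is hidden
there, the Appendix derives it from the binomial inequality of Section~3
and the ordinary central limit theorem.

\section{Quantiles, counts and uniform samples}

Here we attach a counting process to each distribution function, and
then relate the posterior Dirichlet process to a uniform sample.

\subsection{The framework}

The observations $X_1,X_2,\ldots$ are i.i.d.~from $F_\true$, whose
density $f_\true$ is positive and continuous on an open interval,
possibly the whole line, and zero outside it. Thus
$Q_\true=F_\true^{-1}$ has the continuous derivative
$q_\true=1/f_\true(Q_\true)$ on $(0,1)$. Write $F_n$ for the empirical
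distribution and $x_{(1)}\le\cdots\le x_{(n)}$ for the ordered data. The
same letter denotes a distribution function and its measure.

The prior is $\Dir(aF_0)$, where $F_0$ is an arbitrary distribution on
the line. By Ferguson (1973) the posterior is $\Dir(aF_0+nF_n)$, with
mean $\widetilde F_n=(aF_0+nF_n)/(a+n)$. We allow $a=0$ in these
expressions, which gives the Bayesian bootstrap.

Fix $\eps\in(0,\frac12)$ and let
$\|g\|=\sup_{\eps\le y\le1-\eps}|g(y)|$. Convergence in distribution
refers to the Skorokhod space $D[\eps,1-\eps]$ of left-continuous
functions with right-hand limits. Terms tending to zero in probability
in the norm $\|\cdot\|$, written $o_p(1)$, do not affect such
convergence. For i.i.d.~uniform variables $V_1,\ldots,V_n$ on $(0,1)$,
Donsker's theorem states that
\begin{equation}\label{eq:donsker}
\alpha_n(y)=\rootn\,\bigl[n^{-1}\#\{i\le n\colon V_i<y\}-y\bigr]
\ \to_d\ W^0(y)
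\end{equation}
as processes, on this interval as well as on $[0,1]$.

For any distribution function $H$, let
$H^{-1}(y)=\inf\{t\colon H(t)\ge y\}$ and define, in analogy with
(\ref{eq:donsker}),
$$Z_{n,H}(y)=\rootn\,\bigl[n^{-1}\#\{i\le n\colon H(X_i)<y\}-y\bigr].$$
Since $H(x)<y$ is equivalent to $x<H^{-1}(y)$, this process counts the
data points below the quantiles of $H$:
\begin{equation}\label{eq:count}
F_n(H^{-1}(y)-)=y+Z_{n,H}(y)/\rootn .
\end{equation}

\subsection{The posterior and a uniform sample}

\begin{proposition}\label{p:couple}
For any fixed data, one can construct $F\sim\Dir(aF_0+nF_n)$ together
with the order statistics $V_{(1)}<\cdots<V_{(n)}$ of a uniform sample
so that, with $V_{(0)}=0$,
$$\rho_n=\sup_t|F(t)-V_{(nF_n(t))}|
\quad\text{satisfies}\quad \E\,\rho_n\le(a+1)/n.$$
\end{proposition}

\begin{proof}
Take independent unit exponentials $E_1,\ldots,E_{n+1}$, with partial
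sums $S_k$ and $S_0=0$. Independently of these and of each other, take
$T\sim{\rm Gamma}(a,1)$ and $P\sim\Dir(aF_0)$; if $a=0$, omit the terms
containing $T$. Put
$$F(t)=\frac{S_{nF_n(t)}+TP(t)}{S_n+T}
\qquad\text{and}\qquad V_{(k)}=\frac{S_k}{S_{n+1}}.$$
The numerator of $F$ gives independent Gamma masses, with shapes
$(aF_0+nF_n)(A_j)$, to the sets $A_j$ of any finite partition, so $F$ is
the required Dirichlet process. The $V_{(k)}$ have Dirichlet
$(1,\ldots,1)$ spacings, so they are uniform order statistics. With
$k=nF_n(t)$,
$$\Bigl|F(t)-\frac{S_k}{S_n}\Bigr|\le\frac{T}{S_n+T}
\qquad\text{and}\qquad
\Bigl|\frac{S_k}{S_n}-V_{(k)}\Bigr|\le\frac{E_{n+1}}{S_{n+1}}.$$
These bounds are Beta variables, with means $a/(n+a)$ and $1/(n+1)$.
\end{proof}

The construction is standard. For $a=0$ it goes back to Rubin (1981) and
Lo (1987), and for the general case see Ray and van der Vaart (2021).
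Matching the values $F(x_{(i)})$ with an ordered uniform sample is also
the basis of the fiducial method of Cui and Hannig (2019).

\section{From counts to quantiles}

The results of this section concern the data alone; the prior plays no
part in them.

\subsection{The number of data points in an interval}

If $B$ is binomial $(n,p)$ and $|\lambda|\le1$, then
$\E\,e^{\lambda(B-np)}\le\exp\{np(e^\lambda-1-\lambda)\}
\le e^{\lambda^2np}$. Markov's inequality, applied to each tail, gives
\begin{equation}\label{eq:binomial}
\Pr\{|B-np|>\lambda np+x\}\le2e^{-\lambda x}
\quad\text{for }0<\lambda\le1\text{ and }x\ge0.
\end{equation}

\begin{proposition}\label{p:ratio}
With probability one,
$$\delta_n=\sup_J\frac{|F_n(J)-F_\true(J)|}{F_\true(J)+1/\rootn}\to0,$$
where the supremum is over all intervals $J$, bounded or not.
\end{proposition}

\begin{proof}
By applying $F_\true$ to the data we may take them to be uniform on
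$(0,1)$. Fix $\lambda\in(0,1]$ and use (\ref{eq:binomial}) with
$x=\lambda\rootn$. The probability that the ratio exceeds $\lambda$ for
some interval $[j/n,k/n]$ is at most $2(n+1)^2\exp(-\lambda^2\rootn)$.
This is summable, so almost surely it happens for only finitely many
$n$. Every subinterval of $[0,1]$ lies between two such grid intervals,
the inner one possibly empty, whose lengths are within $2/n$ of its own.
Hence $\delta_n\le\lambda+4/\rootn$ for all large $n$, almost surely.
Now let $\lambda$ tend to zero along a sequence.
\end{proof}

Much sharper bounds of this kind are known; see Stute (1982) and Gin\'e,
Koltchinskii and Wellner (2003). From now on $\Omega$ denotes the event,
of probability one, that $\delta_n\to0$ and the observations are
distinct.

\subsection{One linear approximation for all quantile functions}

\begin{proposition}\label{p:linear}
Fix a data sequence in $\Omega$ and a number $M$. Then
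$$R_{n,H}=\bigl\|\rootn(H^{-1}-F_n^{-1})-q_\true Z_{n,H}\bigr\|\to0,$$
uniformly over all distribution functions $H$ with $\|Z_{n,H}\|\le M$.
\end{proposition}

\begin{proof}
All $o(1)$ terms below are uniform in such $H$ and in
$y\in[\eps,1-\eps]$. Put
$$s=F_n^{-1}(y),\quad t=H^{-1}(y),\quad
u=F_\true(s),\quad v=F_\true(t).$$
We have $|F_n(s-)-y|\le1/n$, because the data are distinct, and
$F_n(t-)=y+Z_{n,H}(y)/\rootn$, by (\ref{eq:count}). The definition of
$\delta_n$, applied to $(-\infty,s)$ and $(-\infty,t)$, shows that $u$
and $v$ are both $y+o(1)$. Applied to the interval
$[\min(s,t),\max(s,t))$, it gives
$$|Z_{n,H}(y)-\rootn(v-u)|\le\delta_n(\rootn|v-u|+1)+1/\rootn .$$
Once $\delta_n\le\frac12$, this forces $\rootn|v-u|\le2M+3$. The right
hand side is therefore $o(1)$, that is, $\rootn(v-u)=Z_{n,H}(y)+o(1)$.

For large $n$ both $u$ and $v$ lie in $[\eps/2,1-\eps/2]$, so that
$s=Q_\true(u)$ and $t=Q_\true(v)$. On this interval $q_\true$ is bounded
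and uniformly continuous, and the mean value theorem yields
$$\rootn(t-s)=\{q_\true(y)+o(1)\}\rootn(v-u)
=q_\true(y)Z_{n,H}(y)+o(1),$$
as claimed.
\end{proof}

For $H=F_\true$ this is a weak form of the representation of Bahadur
(1966), and the use of binomial bounds on a grid is his. What we add is
the remark that the argument never uses which $H$ is being inverted.
Thus $H$ may be discontinuous, may depend on the data, and may be
random, without any change in the null set.

\section{Large-sample behaviour of the quantile processes}

We can now prove the theorem of Hjort and Petrone. Part (ii), which they
state in probability, comes out in almost sure form.

\begin{proposition}\label{p:main}
Under the assumptions of Section~2.1, the following hold for each
$\eps\in(0,\frac12)$.
\begin{itemize}
\item[(i)] $\rootn(F_n^{-1}-Q_\true)\to_d q_\true W^0$
in $D[\eps,1-\eps]$.
\item[(ii)] $\rootn\,\|F_n^{-1}-\widetilde F_n^{-1}\|\to0$ for every
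data sequence in $\Omega$, hence almost surely.
\item[(iii)] For every data sequence in $\Omega$, hence almost surely,
$\rootn(Q-\widetilde F_n^{-1})\mid{\rm data}\to_d q_\true W^0$
in $D[\eps,1-\eps]$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $H$ be random and depend on $n$. By Proposition~\ref{p:linear},
$R_{n,H}I\{\|Z_{n,H}\|\le M\}\to0$ on $\Omega$ for each $M$. So whenever
$\|Z_{n,H}\|$ is bounded in probability,
\begin{equation}\label{eq:linear}
\rootn(H^{-1}-F_n^{-1})=q_\true Z_{n,H}+o_p(1).
\end{equation}
This holds both under the sampling distribution and conditionally on a
data sequence in $\Omega$.

(i) Take $H=F_\true$. Then $Z_{n,H}$ is the process (\ref{eq:donsker})
for the uniform sample $F_\true(X_1),\ldots,F_\true(X_n)$. The claim
follows from (\ref{eq:linear}), since $-W^0$ has the same law as $W^0$.

(ii) Take $H=\widetilde F_n$. On $\Omega$ we have
$|H(x_{(i)})-i/n|\le a/n$, so the number of $i$ with $H(x_{(i)})<y$ is
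within $a+1$ of $ny$. Thus $\|Z_{n,H}\|\le(a+1)/\rootn\to0$, and
Proposition~\ref{p:linear} gives the claim.

(iii) Fix a data sequence in $\Omega$ and take $H=F$, constructed as in
Proposition~\ref{p:couple}. Let $\alpha_n$ be the process
(\ref{eq:donsker}) for the accompanying uniform sample, and let
$\delta_n'$ be the supremum of Proposition~\ref{p:ratio} for that
sample. Then $\delta_n'\to_p0$ and $\rootn\rho_n\to_p0$. Since
$|F(x_{(i)})-V_{(i)}|\le\rho_n$, the counts defining $Z_{n,F}(y)$ and
$\alpha_n(y)$ differ by at most the number of $V_{(i)}$ in
$[y-\rho_n,y+\rho_n]$. By the definition of $\delta_n'$, therefore,
$$\|Z_{n,F}-\alpha_n\|\le2\rootn\rho_n(1+\delta_n')+\delta_n'\to_p0.$$
In particular $\|Z_{n,F}\|$ is bounded in probability, and
(\ref{eq:linear}) and (ii) give
$$\rootn(Q-\widetilde F_n^{-1})=q_\true\alpha_n+o_p(1).$$
By (\ref{eq:donsker}) this converges in distribution to $q_\true W^0$.
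\end{proof}

\section{Concluding remarks}

We close with a comparison with earlier arguments and three further
consequences of the proof.

\medskip\noindent{\it Other proofs.}
The closest antecedent is a suggestion in Section~9 of Hjort and Petrone
(2007). For $a=0$ they write $Q(y)=x_{(N(y))}$, and propose to combine a
Brownian bridge limit for $\rootn\{N(y)/n-y\}$ with the sample quantile
function. That process is our $Z_{n,F}$, up to $1/\rootn$. They do not
carry out the almost sure passage from ranks to quantiles, and for $a>0$
the posterior quantiles need not be data points. Identity
(\ref{eq:count}) and Proposition~\ref{p:linear} deal with both matters,
and give (i) and (ii) as well. A similar composition underlies the
treatment of Efron's bootstrap in Bickel and Freedman (1981).

Conti (2004) and, for the Bayesian bootstrap, Gu and Ghosal (2008) use
strong approximations. These deeper tools give information about the
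boundaries or about rates, which is not part of
Proposition~\ref{p:main} and which we do not obtain. The functional
delta method, on top of a limit theorem for $F$, is used by Al Labadi
and Zarepour (2011) for a fixed smooth base measure with $a\to\infty$.
Le (2026, Lemma~S5) uses it for a single Bayesian bootstrap quantile,
with convergence in probability.

\medskip\noindent{\it Growing and data-dependent priors.}
The prior enters only through the bound $(a+1)/\rootn$ on
$\|Z_{n,\widetilde F_n}\|$ and on $\rootn\,\E\,\rho_n$. Parts (ii) and
(iii) therefore hold, on the same set $\Omega$, when $a$ and $F_0$
depend on $n$ and on the data, provided $a/\rootn\to0$. Hjort and
Petrone note this growth condition for inference about $F$.

\medskip\noindent{\it The distribution function.}
The posterior limit theorem for $F$ in Section~7.1 of Hjort and Petrone
was not used above, but it too follows from Proposition~\ref{p:couple},
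for arbitrary $F_\true$. With $w_n(t)=V_{(nF_n(t))}$, the number of
$V_{(i)}$ below $w_n(t)$ is within one of $nF_n(t)$. Hence
$$\sup_t\bigl|\rootn\{F(t)-\widetilde F_n(t)\}+\alpha_n(w_n(t))\bigr|
\le\rootn\rho_n+(a+1)/\rootn\to_p0 .$$
The Glivenko--Cantelli theorem, for the data and for the uniform sample,
gives $\sup_t|w_n(t)-F_\true(t)|\to_p0$ for almost all data sequences.
As the limit in (\ref{eq:donsker}) has continuous paths, $w_n$ may be
replaced by $F_\true$. So $\rootn(F-\widetilde F_n)\mid{\rm data}$ tends
to $W^0(F_\true)$ almost surely. See Ray and van der Vaart (2021) for
quantitative versions.

\medskip\noindent{\it Efron's bootstrap.}
A bootstrap empirical distribution can be written $H=G_n(F_n)$, with
$G_n$ the empirical distribution of an independent uniform sample. On
$\Omega$, the inequality $H(x_{(i)})<y$ means $i/n<G_n^{-1}(y)$. Thus
$Z_{n,H}(y)$ is within $1/\rootn$ of $\rootn\{G_n^{-1}(y)-y\}$, which
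tends to $W^0$ by (i). Now (\ref{eq:linear}) gives the almost sure limit
theorem of Bickel and Freedman (1981) for the bootstrap quantile
process.

\section*{Appendix: the uniform empirical process}

{\it Proof of (\ref{eq:donsker}).}
This is the usual dyadic chaining argument. For $J=[c,d)$ write
$\alpha_n(J)=\alpha_n(d)-\alpha_n(c)$. Choose $K$ with
$2^K\le n<2^{K+1}$, and put $b_k=(k+1)2^{-k/2}$. For a dyadic interval
$J$ of length $p=2^{-k}$, where $k\le K$, inequality (\ref{eq:binomial})
with $\lambda=(np)^{-1/2}$ and $x=k(np)^{1/2}$ gives
$\Pr\{|\alpha_n(J)|>b_k\}\le2e^{-k}$. Fix $m<K$. Outside an event of
probability at most $2\sum_{k>m}(2/e)^k$, we then have
$|\alpha_n(J)|\le b_k$ for all dyadic intervals at all levels
$m<k\le K$.

Let $y_k$ be the largest multiple of $2^{-k}$ strictly below $y$, with
$y_k=0$ if $y=0$. Each $[y_{k-1},y_k)$ is empty or dyadic of level $k$.
The last piece $[y_K,y)$ lies in a dyadic interval of level $K$, so by
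monotonicity of the counts it contributes at most $b_K+\rootn\,2^{-K}$
in absolute value. Outside the exceptional event, therefore,
$$\sup_{0\le y\le1}|\alpha_n(y)-\alpha_n(y_m)|
\le2\sum_{k>m}b_k+2/\rootn .$$
Both series converge, so for each $\eta>0$,
$$\lim_{m\to\infty}\limsup_{n\to\infty}
\Pr\Bigl\{\sup_y|\alpha_n(y)-\alpha_n(y_m)|>\eta\Bigr\}=0.$$
For fixed $m$, the step process $y\mapsto\alpha_n(y_m)$ converges in
distribution to $y\mapsto W^0(y_m)$, by the multivariate central limit
theorem. As $m\to\infty$ the latter converges uniformly to $W^0$, by
continuity of its paths. These three facts are the hypotheses of the
standard approximation lemma for weak convergence (Billingsley, 1968,
Theorem~4.2), whose conclusion is $\alpha_n\to_dW^0$, on $[0,1]$ and on
each closed subinterval. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{az}
\textsc{Al Labadi, L.~and Zarepour, M.} (2011).
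The Dirichlet process with large concentration parameter.
arXiv:1109.5261.

\bibitem{bahadur}
\textsc{Bahadur, R.R.} (1966).
A note on quantiles in large samples.
{\sl Annals of Mathematical Statistics} {\bf 37}, 577--580.

\bibitem{bf}
\textsc{Bickel, P.J.~and Freedman, D.A.} (1981).
Some asymptotic theory for the bootstrap.
{\sl Annals of Statistics} {\bf 9}, 1196--1217.

\bibitem{billingsley}
\textsc{Billingsley, P.} (1968).
{\sl Convergence of Probability Measures.}
Wiley, New York.

\bibitem{conti}
\textsc{Conti, P.L.} (2004).
Approximated inference for the quantile function via Dirichlet
processes. {\sl Metron} {\bf 62}, 201--222.

\bibitem{ch}
\textsc{Cui, Y.~and Hannig, J.} (2019).
Nonparametric generalized fiducial inference for survival functions
under censoring. {\sl Biometrika} {\bf 106}, 501--518.

\bibitem{dg}
\textsc{Doss, H.~and Gill, R.D.} (1992).
An elementary approach to weak convergence for quantile processes,
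with applications to censored survival data.
{\sl Journal of the American Statistical Association} {\bf 87},
869--877.

\bibitem{ferguson}
\textsc{Ferguson, T.S.} (1973).
A Bayesian analysis of some nonparametric problems.
{\sl Annals of Statistics} {\bf 1}, 209--230.

\bibitem{gkw}
\textsc{Gin\'e, E., Koltchinskii, V.~and Wellner, J.A.} (2003).
Ratio limit theorems for empirical processes.
In {\sl Stochastic Inequalities and Applications}, Birkh\"auser, Basel.

\bibitem{gg}
\textsc{Gu, J.~and Ghosal, S.} (2008).
Strong approximations for resample quantile processes and application
to ROC methodology.
{\sl Journal of Nonparametric Statistics} {\bf 20}, 229--240.

\bibitem{hp}
\textsc{Hjort, N.L.~and Petrone, S.} (2007).
Nonparametric quantile inference using Dirichlet processes.
In {\sl Advances in Statistical Modeling and Inference} (ed.~V.~Nair),
World Scientific. Posted in August 2026 as arXiv:2608.08355.

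\bibitem{le}
\textsc{Le, N.A.} (2026).
Finite-horizon quantile martingale posteriors: raw-urn laws and
matrix-gain regression. arXiv:2607.19839.

\bibitem{lo}
\textsc{Lo, A.Y.} (1987).
A large sample study of the Bayesian bootstrap.
{\sl Annals of Statistics} {\bf 15}, 360--375.

\bibitem{rv}
\textsc{Ray, K.~and van der Vaart, A.} (2021).
On the Bernstein--von Mises theorem for the Dirichlet process.
{\sl Electronic Journal of Statistics} {\bf 15}, 2224--2246.

\bibitem{rubin}
\textsc{Rubin, D.B.} (1981).
The Bayesian bootstrap.
{\sl Annals of Statistics} {\bf 9}, 130--134.

\bibitem{stute}
\textsc{Stute, W.} (1982).
The oscillation behavior of empirical processes.
{\sl Annals of Probability} {\bf 10}, 86--107.

\end{thebibliography}
\end{document}
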